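\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\I}{\mathbf i}
\newcommand{\sP}{\mathsf P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\dd}[2]{\frac{d\vec{#1}}{(2\pi\I)^{#2}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The half-space beta random walk with arbitrary endpoints]{Moments of the half-space beta random walk with arbitrary endpoints and inhomogeneous parameters}
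\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barraquand and Rychnovsky computed the mixed moments of the heat kernel of the half-space beta random walk when all paths end at one boundary site. We prove a contour integral formula for arbitrary starting and ending sites, matched in any order. It also holds along space-like cuts, and in an environment with two sequences of inhomogeneity parameters. We deduce a formula for the law of any point-to-point probability, and a local limit theorem that is uniform in both endpoints. We also prove a conjecture of Barraquand and Rychnovsky on the limiting gamma field. Finally, we show that the two-particle coordinate Bethe ansatz fails for homogeneous asymmetric weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Attach an independent random number $W_{t,x}\in(0,1)$ to each point of space-time, and let a walker at $(t,x)$ step up with probability $W_{t,x}$ and down otherwise. The transition probabilities $\sP_{s,t}(x,y)$ of this random walk in random environment (RWRE) are random variables. Their mixed moments of order $k$ describe $k$ walkers sharing the environment. Barraquand and Corwin \cite{BC}, building on \cite{Pov}, found that for beta distributed weights such moments can be computed by Bethe ansatz. On $\Z$ there are now formulas for point-to-point probabilities \cite{TLD}, a spectral theory for the underlying particle system \cite{BCPS}, formulas in which both ends of the paths vary \cite{BW,BK}, and an extension with three families of parameters \cite{Kor}.

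\medskip
Much less is known in the presence of a wall. Barraquand and Rychnovsky introduced a solvable beta RWRE on $\Z_{\ge0}$. Their main result \cite[Theorem 1.3]{BR} is an integral formula for
\[
\E\big[\sP_{0,t}(x_1,1)\cdots\sP_{0,t}(x_k,1)\big].
\]
Here the environment is homogeneous and every walker ends at the site $1$. They asked \cite[Section 1.6]{BR} whether there are formulas for $\sP_{0,t}(x,y)$ with arbitrary $x$ and $y$, whether the parameters may vary in space and time, and whether asymmetric weights are solvable. Related results include half-line formulas for the Bose gas and the exclusion process \cite{TW} and for $q$-bosons \cite{vDE}, and symmetries of the half-space six-vertex model \cite{He}. Reflection equations for the fully fused vertex model were solved recently in \cite{GK}. We know of no extension of the moment formula of \cite{BR}.

\medskip
Our main result, Theorem \ref{thm:main}, answers the first two questions at once. We complement it in three ways.
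\begin{enumerate}
\item We express the law of $\sP_{s,t}(x,y)$ by a convergent series of Fredholm determinants (Proposition \ref{prop:hankel}).
\item We prove a quenched local limit theorem for all endpoints and all values of the homogeneous parameters, together with \cite[Conjecture 1.15]{BR} (Theorem \ref{thm:llt}).
\item Concerning the third question, we show that the coordinate Bethe ansatz already fails for two walkers, whatever the law of the boundary weights (Proposition \ref{prop:nogo}).
\end{enumerate}

\subsection{An inhomogeneous RWRE on the nonnegative integers}
Let
\[
\HH=\{(t,x)\in\Z\times\Z_{\ge0}: t+x\text{ odd}\}.
\]
For a point $(t,x)\in\HH$ we always write $i=(t+x-1)/2$ and $j=(t-x+1)/2$. An up step increases $i$ by one, and a down step increases $j$ by one.

\begin{definition}\label{def:model}
Let $\eta$, $(\mu_n)_{n\in\Z}$ and $(\rho_t)_{t\in\Z}$ be real numbers such that
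\begin{equation}\label{eq:param}
\rho_{2n+1}=-\rho_{2n}\ \text{ and }\ \rho_{2n}<\eta\ \text{ for all }n,\qquad \sup_t|\rho_t|<\inf_n\mu_n .
\end{equation}
The environment consists of independent variables
\[
W_{t,x}\sim\begin{cases}\Beta(\mu_j+\rho_t,\ \mu_i-\rho_t)&\text{if }x\ge2,\\ \Beta(\mu_j+\rho_t,\ \eta-\rho_t)&\text{if }x=1.\end{cases}
\]
From $(t,x)$ with $x\ge1$, the walker moves to $(t+1,x+1)$ with probability $W_{t,x}$ and to $(t+1,x-1)$ otherwise. From $(t,0)$ it moves to $(t+1,1)$. For $u=(s,x)$ and $v=(t,y)$, let $\sP(u,v)=\sP_{s,t}(x,y)$ be the probability, given the environment, that the walker started at $u$ visits $v$. We write $\E$ for the expectation over the environment.
\end{definition}

The model of \cite{BR} is the \emph{homogeneous} case $\mu_n=\mu$, $\rho_t=0$. There the points with $t+x$ even carry an independent copy of the model, so nothing is lost by working on $\HH$.

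Call $\vec u\in\HH^k$ \emph{space-like} if any two distinct points $(s,x),(s',x')$ among its entries satisfy $|s-s'|<|x-x'|$. Repetitions are allowed, and any tuple of points at a common time is space-like. Call $\vec u$ \emph{ordered} if its space coordinates are nondecreasing. With $(a)_m=a(a+1)\cdots(a+m-1)$, set
\[
\nu_{(t,x)}=\begin{cases}\mu_i+\mu_j&\text{if }x\ge2,\\ \mu_j+\eta&\text{if }x=1,\\ \eta+\rho_t&\text{if }x=0,\end{cases}
\qquad\quad N(\vec v)=\prod_{v\in\HH}(\nu_v)_{\#\{a\,:\,v_a=v\}} .
\]
For $x\ge1$ define the rational functions
\begin{equation}\label{eq:hg}
h_{(t,x)}(z)=\frac{\prod_{l=0}^{i-1}(z-\mu_l)\prod_{l=0}^{j-1}(z+\mu_l)}{\prod_{r=0}^{t-1}(z-\rho_r)},\qquad
g_{(t,x)}(z)=\frac{\prod_{r=0}^{t-1}(z+\rho_r)}{\prod_{l=0}^{i}(z+\mu_l)\prod_{l=0}^{j}(z-\mu_l)},
\end{equation}
where $\prod_{l=0}^{n-1}$ means $(\prod_{l=n}^{-1})^{-1}$ if $n<0$. Put $h_{(t,0)}=h_{(t+1,1)}$ and $g_{(t,0)}=g_{(t-1,1)}$. By \eqref{eq:param}, both functions are even in $z$ when $x\le1$. Finally, let
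\[
\omega_k(\vec z)=\prod_{1\le a<b\le k}\frac{z_a-z_b}{z_a-z_b-1}\,\frac{z_a+z_b}{z_a+z_b+1}\ \prod_{a=1}^k\frac{z_a}{z_a+\eta}.
\]
Fix $c$ with $0\le c<\inf_n\mu_n$ and $c>-\eta$, which \eqref{eq:param} permits. Let $\cC=c+\I\R$, oriented upwards.

\subsection{Mixed moments}
The group $\cB_k$ of signed permutations acts on functions by
\[
(\sigma f)(\vec z)=f(z_{\sigma(1)},\dots,z_{\sigma(k)}),\qquad z_{-a}=-z_a.
\]
Let $|\sigma|\in S_k$ be the permutation $a\mapsto|\sigma(a)|$. The group is generated by $\fs_0:z_1\mapsto-z_1$ and by $\fs_a:z_a\leftrightarrow z_{a+1}$ for $1\le a<k$. Define operators on rational functions by
\[
T_0f=\fs_0f-\eta\,\frac{f-\fs_0f}{z_1},\qquad T_af=\fs_af+\frac{f-\fs_af}{z_a-z_{a+1}} .
\]
They satisfy the Coxeter relations of $\cB_k$, so $\fs_a\mapsto T_a$ extends to a group representation $\sigma\mapsto T_\sigma$. This is the polynomial representation of the graded Hecke algebra \cite{Lus}; see also \cite{Gut,HO}.

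\begin{theorem}\label{thm:main}
Let $\vec u,\vec v\in\HH^k$ be space-like and ordered, with all $u_a$ at times $\le0$ and all $v_a$ at times $\ge0$. For every $\pi\in S_k$,
\begin{equation}\label{eq:main}
\E\Big[\prod_{a=1}^k\sP(u_{\pi(a)},v_a)\Big]=(-1)^kN(\vec v)\sum_{\substack{\sigma\in\cB_k\\|\sigma|=\pi}}\int_{\cC^k}\dd{z}{k}\ \omega_k(\vec z)\prod_{a=1}^kh_{u_a}(z_a)\ T_\sigma\Big[\prod_{a=1}^kg_{v_a}(z_a)\Big].
\end{equation}
\end{theorem}

Shifting time by an even integer only relabels the parameters. The theorem therefore applies whenever all starting times precede all ending times. In particular it gives $\E[\prod_a\sP_{s,t}(x_a,y_a)]$ for all $x_a,y_a\ge0$. In the following cases the operators disappear.

\begin{corollary}\label{cor:explicit}
Let $\vec u,\vec v$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If all the $u_a$, or all the $v_a$, equal one point with space coordinate $0$ or $1$, then
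\begin{equation}\label{eq:product}
\E\Big[\prod_{a}\sP(u_a,v_a)\Big]=(-2)^kN(\vec v)\int_{\cC^k}\dd{z}{k}\ \omega_k(\vec z)\prod_{a}h_{u_a}(z_a)g_{v_a}(z_a).
\end{equation}
\item When \eqref{eq:main} is summed over $\pi$, the operator $\sum_{\sigma\in\cB_k}T_\sigma$ that appears is
\begin{equation}\label{eq:mac}
f\longmapsto\sum_{\sigma\in\cB_k}\sigma\Big(f(\vec z)\prod_{a<b}\frac{z_a-z_b+1}{z_a-z_b}\,\frac{z_a+z_b-1}{z_a+z_b}\prod_a\frac{z_a-\eta}{z_a}\Big).
\end{equation}
If all the $u_a$ or all the $v_a$ coincide, this sum is $k!$ times a single moment.
\end{enumerate}
\end{corollary}

The homogeneous case of \eqref{eq:product} with $u_a=(-t,x_a)$ and $v_a=(0,1)$ is \cite[Theorem 1.3]{BR}. Formula \eqref{eq:product} also covers the probabilities $\sP_{0,t}(0,y)$, which are singled out in \cite[Section 1.6]{BR}.

\begin{remark}
Encoding the order of the walkers by Hecke operators is an idea from the theory of the delta Bose gas \cite{Gut,HO}. It was applied to stochastic models without boundary in \cite{Tak,BW,BK,Kor}, and our bulk weights specialize those of \cite{Kor}. We also use the time reversal of Dirichlet environments, due to Sabot \cite{Sab} (see also \cite{ST}). Two further ingredients are needed. One is the boundary identity \eqref{eq:wall}. It replaces the polynomial decomposition in \cite[Section 3]{BR}, and has a short proof once polynomials of degree three in each variable are allowed. The other is the orthogonality relation of Proposition \ref{prop:orth}.
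\end{remark}

\subsection{Hankel transform}
Following \cite{BR}, let $F_\nu(\zeta)=\sum_{k\ge0}\zeta^k/(k!\,(\nu)_k)$. The function $\zeta\mapsto\E F_\nu(\zeta X)$ determines the moments of a variable $X\in[0,1]$, and hence its law. Below, Fredholm determinants are defined by their series, with the measure $dz/2\pi\I$.

\begin{proposition}\label{prop:hankel}
Let $u,v\in\HH$ be at times $\le0$ and $\ge0$ respectively. Set
\[
f_-(z)=h_u(z)g_v(-z),\qquad f_+(z)=\frac{z-\eta}{z+\eta}\,h_u(z)g_v(z),
\]
and for $\vec w\in\cC^n$ let
\[
K_{\vec w}(z,z')=\frac{f_-(z)}{z-z'-1}\prod_{a=1}^n\frac{z^2-w_a^2}{z^2-(w_a+1)^2}.
\]
For every $\zeta\in\mathbb C$ we have the absolutely convergent expansion
\[
\E F_{\nu_v}\big(\zeta\sP(u,v)\big)=\sum_{n\ge0}\frac{\zeta^n}{n!}\int_{\cC^n}\dd{w}{n}\det\Big[\frac{f_+(w_a)}{w_a-w_b-1}\Big]_{a,b=1}^n\prod_{a<b}\frac{w_a+w_b-1}{w_a+w_b+1}\,\det(I+\zeta K_{\vec w})_{L^2(\cC)}.
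\]
\end{proposition}

The term $n=0$ has the form of the full-space formula of \cite{TLD} and \cite[Appendix B]{BR}. The index $n$ counts the waves reflected by the wall.

\subsection{Quenched local limit theorem}
Let $\phi$ be the standard normal density. In the homogeneous model, $\nu_{(t,y)}$ equals $\eta$ for $y=0$, $\mu+\eta$ for $y=1$, and $2\mu$ for $y\ge2$.

\begin{theorem}\label{thm:llt}
Consider the homogeneous model with any $\mu,\eta>0$.
\begin{enumerate}
\item For each $(t,y)\in\HH$, the limit $\mathsf Z_t(y)=\lim_{L\to\infty}\sum_x\sP_{t-L,t}(x,y)$ exists almost surely. For fixed $t$ these variables are independent, and $2\mu\,\mathsf Z_t(y)\sim\mathrm{Gamma}(\nu_{(t,y)})$.
\item For every $p\in[1,\infty)$, as $L\to\infty$,
\[
\E\,\bigg|\sqrt L\,\sP_{t-L,t}(x,y)-2\Big(\phi\Big(\frac{x-y}{\sqrt L}\Big)+\phi\Big(\frac{x+y}{\sqrt L}\Big)\Big)\mathsf Z_t(y)\bigg|^p\longrightarrow0,
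\]
uniformly over $(t-L,x),(t,y)\in\HH$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Conjecture 1.15]{BR}. Part (2) extends \cite[Corollary 1.10 and Remark 1.11]{BR}, which concern convergence in law for fixed $x$, for $y\le1$ and for $\mu+\eta>1/2$. For results of this kind on $\Z$, see \cite{BMP,TLD}.

\begin{remark}
For $x=y=1$ the coefficient of $\mathsf Z_t(1)$ tends to $4/\sqrt{2\pi}$, twice the constant printed in \cite{BR}. The extra factor is due to parity. It can be checked at $\eta=\mu$, where the averaged walk is the absolute value of a simple random walk and $\E\,\sP_{0,2n}(1,1)=4^{-n}\big(\binom{2n}{n}+\binom{2n}{n+1}\big)$.
\end{remark}

\subsection{Asymmetric weights}
Definition \ref{def:model} allows bulk weights $\Beta(\theta_+,\theta_-)$ at even times and $\Beta(\theta_-,\theta_+)$ at odd times. Suppose instead that $W_{t,x}\sim\Beta(\theta_+,\theta_-)$ for all $t$ and all $x\ge2$, and that the $W_{t,1}$ have an arbitrary common law on $(0,1)$. The plane waves for one walker are
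\[
e_z(t,x)=(1-\theta_-/z)^i(1+\theta_+/z)^j\quad(x\ge1),\qquad e_z(t,0)=e_z(t+1,1).
\]
The reflected wave, which has the same multiplier under $t\mapsto t+2$, has parameter $z^*$ given by $1/z+1/z^*=1/\theta_--1/\theta_+$. The Bethe ansatz for two walkers is
\begin{equation}\label{eq:ansatz}
\Psi_t(x_1,x_2)=\sum_\xi A_{\xi_1,\xi_2}\,e_{\xi_1}(t,x_1)\,e_{\xi_2}(t,x_2),\qquad x_1\le x_2,
\end{equation}
where $\xi$ runs over the eight pairs obtained from $(z_1,z_2)$ by exchanging entries and applying $*$ to them. Call $\Psi$ \emph{harmonic} if $\Psi_t(x_1,x_2)$ always equals the mean of $\Psi_{t+1}$ at the ordered positions of the two walkers after one step, averaged over the environment.

\begin{proposition}\label{prop:nogo}
Let $\theta_+\ne\theta_-$. For $(z_1,z_2)$ outside an algebraic curve in $\mathbb C^2$, the function \eqref{eq:ansatz} is harmonic only if all its coefficients vanish.
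\end{proposition}

\subsection{Further questions}
Any mixed moment at points that are not space-like is a finite sum of products of the integrals \eqref{eq:main}: cut the paths at every starting and ending time and use the Markov property. We do not have a single $k$-fold integral for such moments. Proposition \ref{prop:nogo} excludes only the usual ansatz, and leaves open whether the asymmetric model can be solved in another way.

\subsection{Outline of the paper}
Section \ref{sec:bethe} proves Theorem \ref{thm:main}, assuming an orthogonality relation which is proved in Section \ref{sec:orth}. Section \ref{sec:hankel} proves Proposition \ref{prop:hankel} and Theorem \ref{thm:llt}. Appendix \ref{sec:nogo} proves Proposition \ref{prop:nogo}.

\section{Bethe ansatz}\label{sec:bethe}

We first show that suitable deformations of products of the $h_u$ are harmonic for $k$ labelled walkers. Time reversal gives the same for the $g_v$. This reduces Theorem \ref{thm:main} to the case where all points are at time $0$. Throughout, we write
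\[
Q(\vec u,\vec v)=\E\Big[\prod_a\sP(u_a,v_a)\Big].
\]

\subsection{Properties of the operators}
Let $R^+$ be the system of positive roots consisting of the linear forms $z_a-z_b$ and $-z_a-z_b$ for $a<b$, and $-z_a$. Put $\kappa_\alpha=\eta$ for $\alpha=-z_a$, and $\kappa_\alpha=1$ for the other roots. The simple roots are $\alpha_0=-z_1$ and $\alpha_a=z_a-z_{a+1}$, and we write $\kappa_a=\kappa_{\alpha_a}$. Then
\begin{equation}\label{eq:T}
\omega_k=\prod_{\alpha\in R^+}\frac{\alpha}{\alpha-\kappa_\alpha},\qquad
T_af=f-(\alpha_a-\kappa_a)\frac{f-\fs_af}{\alpha_a}=\frac{\kappa_a}{\alpha_a}f+\frac{\alpha_a-\kappa_a}{\alpha_a}\,\fs_af .
\end{equation}
The following facts are read off from \eqref{eq:T}.
\begin{enumerate}
\item[(T1)] We have $T_af=f$ if and only if $\fs_af=f$. Also, $T_a$ commutes with multiplication by $\fs_a$-invariant functions.
\item[(T2)] For each $d$, the operator $T_a$ preserves the polynomials of degree at most $d$ in each variable. For a polynomial $f$, we have $T_af=f$ on the hyperplane $\alpha_a=\kappa_a$.
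\item[(T3)] Expanding along a reduced word gives $T_\sigma=\sum_{\tau\le\sigma}c_{\sigma,\tau}(\vec z)\,\tau$, where $\le$ is the Bruhat order. The coefficients have poles only where a root vanishes, and
\[
c_{\sigma,\sigma}=\prod_{\alpha\in R^+,\ \sigma^{-1}\alpha\notin R^+}\frac{\alpha-\kappa_\alpha}{\alpha}.
\]
\end{enumerate}
They imply the classical symmetrization formula
\begin{equation}\label{eq:sym}
\sum_{\sigma\in\cB_k}T_\sigma f=\sum_{\sigma\in\cB_k}\sigma\Big(f\prod_{\alpha\in R^+}\frac{\alpha+\kappa_\alpha}{\alpha}\Big).
\end{equation}
Indeed, the left side is always invariant by (T1), so it has the form $\sum_\sigma\sigma(bf)$ for a rational function $b$. Then (T3) for the longest element identifies $b$. The same argument for $S_k$, applied to $f=1$, gives
\begin{equation}\label{eq:symA}
\sum_{\sigma\in S_k}\sigma\Big(\prod_{a<b}\frac{z_a-z_b+1}{z_a-z_b}\Big)=k! .
\end{equation}

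Let $\sA_m$ and $\sB_m$ be the averages of $T_\sigma$ over $S_m$ and over $\cB_m$, acting on $z_1,\dots,z_m$. Let
\[
\sR=\sum_{\sigma\in\cB_k,\ |\sigma|=\mathrm{id}}T_\sigma .
\]
The sign changes form a normal subgroup. Hence $\sR$ commutes with every $T_\sigma$, and $\sR\sA_m=\sR\sB_m$ for $m\le k$.

Let $\mathcal V_d$ be the space of functions $p(\vec z)/\prod_aD(z_a)$, where $D$ is a finite product of factors $z^2-\mu_n^2$ and $p$ is a polynomial of degree at most $\deg D-d$ in each variable. It is stable under the $T_\sigma$ by (T1) and (T2). Products $\prod_ah_{u_a}(z_a)$ at times $\le0$ lie in $\mathcal V_0$, and products $\prod_ag_{v_a}(z_a)$ at times $\ge0$ lie in $\mathcal V_2$. Since $\omega_k$ is bounded on $\cC^k$, the pairing
\[
\langle f,g\rangle=\int_{\cC^k}\dd{z}{k}\ \omega_k\,f\,g,\qquad f\in\mathcal V_0,\quad g\in\mathcal V_2,
\]
converges absolutely.

\begin{lemma}\label{lem:adjoint}
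We have $\langle T_\sigma f,g\rangle=\langle f,T_{\sigma^{-1}}g\rangle$. In particular, $\sR$ is self-adjoint.
\end{lemma}

\begin{proof}
It suffices to treat the generators. By \eqref{eq:T}, $\langle T_af,g\rangle-\langle f,T_ag\rangle$ is the integral of
\[
\big((\fs_af)\,g-f\,(\fs_ag)\big)\prod_{\alpha\in R^+\setminus\{\alpha_a\}}\frac{\alpha}{\alpha-\kappa_\alpha}.
\]
This function is odd under $\fs_a$, because $\fs_a$ permutes $R^+\setminus\{\alpha_a\}$. For $a\ge1$ the contour is symmetric, so the integral vanishes. For $a=0$, the poles in $z_1$ are at $\pm\mu_n$ and $\pm(z_b+1)$, outside the strip $0\le\Re z_1\le c$. We can thus move $z_1$ to $\I\R$, and the integral again vanishes.
\end{proof}

\subsection{Two local identities}
Suppose that $m$ walkers occupy a site with weight $\Beta(\theta_+,\theta_-)$. The averaged probability that exactly $r$ of them step down is
\[
\mathsf b_m(r;\theta_+,\theta_-)=\binom mr\frac{(\theta_-)_r(\theta_+)_{m-r}}{(\theta_++\theta_-)_m}.
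\]
The first identity below plays the role of the noncommutative binomial formula of \cite{Pov}.

\begin{lemma}\label{lem:local}
Let $\theta_+,\theta_-,\mu+\rho$ and $\eta-\rho$ be positive. In the variables $z_1,\dots,z_m$,
\begin{align}
\sA_m\sum_{r=0}^m\mathsf b_m(r;\theta_+,\theta_-)\prod_{a\le r}(z_a+\theta_+)\prod_{a>r}(z_a-\theta_-)&=\prod_az_a,\label{eq:bulk}\\
\sB_m\sum_{r=0}^m\mathsf b_m(r;\mu+\rho,\eta-\rho)\prod_{a\le r}(z_a^2-\mu^2)\prod_{a>r}(z_a-\mu)(z_a+\rho)&=\prod_a(z_a^2-\rho^2).\label{eq:wall}
\end{align}
\end{lemma}

\begin{proof}
We start with two observations about a polynomial $f$ of degree at most one in each variable.

(a) If $f$ vanishes on the line $\vec z=(y,y-1,\dots,y-m+1)$, then $\sA_mf=0$. Indeed, $\sA_mf$ vanishes on this line by (T2). It is a combination of the elementary symmetric polynomials, whose restrictions to the line have distinct degrees.

(b) The polynomial $\sB_mf$ is the constant $f(-\eta,-\eta-1,\dots,-\eta-m+1)$. Indeed, it is even and of degree at most one in each variable. At the given point $\alpha_a=\kappa_a$ for all $a$, so (T2) gives its value.

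On the line in (a), the sum in \eqref{eq:bulk} equals
\[
(-1)^m\frac{(\theta_+)_m(\theta_--y)_m}{(\theta_++\theta_-)_m}\ {}_3F_2\big(-m,\theta_-,-y-\theta_+;\ \theta_--y,\,1-\theta_+-m;\ 1\big).
\]
The Pfaff--Saalsch\"utz formula \cite[Theorem 2.2.6]{AAR},
\[
{}_3F_2(-m,A,B;\,C,1+A+B-C-m;\,1)=\frac{(C-A)_m(C-B)_m}{(C)_m(C-A-B)_m},
\]
evaluates this as $(-1)^m(-y)_m=\prod_az_a$. Now \eqref{eq:bulk} follows from (a).

For \eqref{eq:wall}, observation (a) and the binomial theorem for falling factorials give
\[
\prod_a(z_a-\rho)=\sA_m\sum_{r=0}^m\binom mr(-1)^{m-r}(\mu+\rho)_{m-r}\prod_{a\le r}(z_a+\mu).
\]
Multiply by the symmetric polynomial $\prod_a(z_a-\mu)(z_a+\rho)$ and apply $\sB_m$. Since $\sB_m\sA_m=\sB_m$, we obtain
\begin{multline*}
\sB_m\prod_a(z_a^2-\rho^2)(z_a-\mu)\\
=\sum_{r=0}^m\binom mr(-1)^{m-r}(\mu+\rho)_{m-r}\ \sB_m\Big[\prod_{a\le r}(z_a^2-\mu^2)(z_a+\rho)\prod_{a>r}(z_a-\mu)(z_a+\rho)\Big].
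\end{multline*}
By (T1) and (b), the left side is $(-1)^m(\mu+\eta)_m\prod_a(z_a^2-\rho^2)$. On the right, write $\sB_m=\sB_m\sB_r$. By (T1) and (b) again, $\sB_r$ replaces the factor $\prod_{a\le r}(z_a+\rho)$ by $(-1)^r(\eta-\rho)_r$. This is \eqref{eq:wall}.
\end{proof}

\subsection{Evolution equation}
For a space-like $\vec u$, choose $\pi\in S_k$ such that $(u_{\pi(1)},\dots,u_{\pi(k)})$ is ordered, and set
\[
H_{\vec u}=T_\pi\prod_ah_{u_{\pi(a)}}(z_a),\qquad G_{\vec u}=T_\pi\prod_ag_{u_{\pi(a)}}(z_a).
\]
Two choices of $\pi$ differ by adjacent transpositions of equal points, so by (T1) the choice does not matter. Relabelling $u_a\mapsto u_{\tau^{-1}(a)}$ applies $T_\tau$ to $H_{\vec u}$ and to $G_{\vec u}$.

\begin{proposition}\label{prop:evolution}
If $\vec u$ is space-like with all times $\le0$, then
\[
\sR H_{\vec u}=\sum_{\vec q}Q(\vec u,\vec q)\,\sR H_{\vec q},
\]
where the finite sum is over $k$-tuples $\vec q$ at time $0$.
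\end{proposition}

\begin{proof}
Let $s<0$ be the earliest time in $\vec u$. Let the walkers at time $s$ make one step while the others wait. Call the result $\vec u'$, and in this proof let $\E$ average over these steps as well as the environment. Weights at different times are independent. By iteration, it is therefore enough to show that $\vec u'$ is space-like and that $\sR\,\E H_{\vec u'}=\sR H_{\vec u}$. Since $\sR$ commutes with relabelling, we may assume that $\vec u$ is ordered.

If $(s,x)$ and $(s',x')$ are distinct entries of $\vec u$, then $|x-x'|\ge s'-s+2$ by parity. Hence $\vec u'$ is space-like, and walkers from distinct points keep their weak order. The same inequality shows that if $(s,1)$ is occupied, then no walker has space coordinate $0$.

The walkers at a point $(s,x)$ form a block of consecutive labels. Different blocks move independently. Given that $r$ walkers of a block step down, they form a uniform subset of it. We may thus sample $\vec u'$ in two stages. First send the first $r$ walkers of each block down and the rest up, which gives an ordered tuple. Then permute the labels in each block uniformly. It follows that $\E H_{\vec u'}$ is $H_{\vec u}$ times one factor for each block. A block at $x=0$ contributes $1$. A block of size $m$ at $x\ge1$ contributes, in its own variables,
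\begin{equation}\label{eq:block}
\sA_m\sum_{r=0}^m\mathsf b_m(r;\theta_+,\theta_-)\prod_{a\le r}\frac{h_{(s+1,x-1)}(z_a)}{h_{(s,x)}(z_a)}\prod_{a>r}\frac{h_{(s+1,x+1)}(z_a)}{h_{(s,x)}(z_a)},
\end{equation}
where $\theta_\pm$ are the parameters of $W_{s,x}$.

For $x\ge2$ the two ratios are $(z+\mu_j)/(z-\rho_s)$ and $(z-\mu_i)/(z-\rho_s)$. So \eqref{eq:block} equals $1$, by \eqref{eq:bulk} in the variables $z_a-\rho_s$.

For $x=1$ the ratios are $(z^2-\mu_j^2)/(z^2-\rho_s^2)$ and $(z-\mu_j)/(z-\rho_s)$. This block carries the variables $z_1,\dots,z_m$, and $H_{\vec u}$ is invariant under $\cB_m$ because $h_{(s,1)}$ is even. Since $\sR\sA_m=\sR\sB_m$, after applying $\sR$ we may replace $\sA_m$ by $\sB_m$ in \eqref{eq:block}. The factor then equals $1$ by \eqref{eq:wall}.
\end{proof}

\subsection{Time reversal}
Give the up and down edges leaving $(t,x)$, for $x\ge1$, the first and second parameters of $W_{t,x}$ as weights $\theta_e$. Give the edge leaving $(t,0)$ the weight $\eta+\rho_t$. The weights leaving $v=(t,x)$ sum to $\nu_v$. The weights entering $v$ are
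\[
\mu_j+\rho_{t-1},\ \mu_i-\rho_{t-1}\quad(x\ge2);\qquad \eta+\rho_{t-1},\ \mu_i-\rho_{t-1}\quad(x=1);\qquad \eta-\rho_{t-1}\quad(x=0).
\]
They also sum to $\nu_v$. Reverse all edges and send $v=(t,x)$ to $\check v=(-t,x)$. The result is the model of Definition \ref{def:model} with the same $\eta$ and with
\[
\check\mu_n=\mu_{-n},\qquad\check\rho_t=-\rho_{-t-1}.
\]
These parameters satisfy \eqref{eq:param}. Marking the functions of the reversed model with a check, we find from \eqref{eq:hg} that
\begin{equation}\label{eq:dual}
g_v(z)=\frac{\check h_{\check v}(z)}{z^2-\mu_0^2},\qquad \check g_{\check v}(z)=\frac{h_v(z)}{z^2-\mu_0^2}.
\end{equation}
Let $\check Q(\vec v,\vec u)$ be the mixed moment of the reversed model for walkers going from $\check v_a$ to $\check u_a$. The proof of the next lemma follows \cite{ST}.

\begin{lemma}\label{lem:reversal}
If $\vec u$ and $\vec v$ are space-like, then $N(\vec u)\,Q(\vec u,\vec v)=N(\vec v)\,\check Q(\vec v,\vec u)$.
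\end{lemma}

\begin{proof}
Fix a path from $u_a$ to $v_a$ for each $a$. Let $n_e$ and $n_v$ count the paths that use the edge $e$ and that visit the point $v$. By the formula for beta moments, the averaged probability of these paths is $\prod_e(\theta_e)_{n_e}/\prod_v(\nu_v)_{o_v}$, where $o_v$ counts the paths leaving $v$. No path leaves an entry of $\vec v$, since $\vec v$ is space-like. At every other point $o_v=n_v$. The probability is therefore
\[
N(\vec v)\prod_e(\theta_e)_{n_e}\Big/\prod_v(\nu_v)_{n_v}.
\]
For the reversed paths we get the same expression with $N(\vec u)$ in place of $N(\vec v)$. Sum over the paths.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Identify $n\in\Z_{\ge0}$ with the point $(0,2n+1)$. The following relation is proved in Section \ref{sec:orth}.

\begin{proposition}\label{prop:orth}
Let $\vec n,\vec n'\in\Z_{\ge0}^k$ be ordered, let $m_0$ be the number of zeros in $\vec n$, and let $\sigma\in\cB_k$. Then
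\[
\langle H_{\vec n},T_\sigma G_{\vec n'}\rangle=\frac{(-1)^k}{2^{m_0}N(\vec n)}
\]
if $\vec n=\vec n'$ and the signed permutation $-\sigma$ fixes the vector $\vec n$. Otherwise the pairing is zero.
\end{proposition}

Let $\vec q,\vec q'$ be arbitrary tuples at time $0$, which $\pi,\pi'$ rearrange into ordered tuples $\vec n,\vec n'$. By Lemma \ref{lem:adjoint},
\[
\langle H_{\vec q},\sR G_{\vec q'}\rangle=\sum_{|\sigma|=\pi^{-1}\pi'}\langle H_{\vec n},T_\sigma G_{\vec n'}\rangle .
\]
All terms vanish unless $\vec n=\vec n'$ and $\pi^{-1}\pi'$ fixes $\vec n$, that is, unless $\vec q=\vec q'$. In that case exactly $2^{m_0}$ terms are nonzero. Thus
\begin{equation}\label{eq:biorth}
\langle H_{\vec q},\sR G_{\vec q'}\rangle=\mathbf 1_{\vec q=\vec q'}\,(-1)^k/N(\vec q).
\end{equation}

Now let $\vec u,\vec v$ be space-like, at times $\le0$ and $\ge0$, but not necessarily ordered. The invariant factor $\prod_a(z_a^2-\mu_0^2)$ commutes with the $T_\sigma$. So \eqref{eq:dual} and Proposition \ref{prop:evolution} for the reversed model give $\sR G_{\vec v}=\sum_{\vec q}\check Q(\vec v,\vec q)\,\sR G_{\vec q}$. Using Proposition \ref{prop:evolution} and the self-adjointness of $\sR$, then \eqref{eq:biorth} and Lemma \ref{lem:reversal}, we get
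\[
\langle H_{\vec u},\sR G_{\vec v}\rangle=\sum_{\vec q,\vec q'}Q(\vec u,\vec q)\,\check Q(\vec v,\vec q')\,\langle H_{\vec q},\sR G_{\vec q'}\rangle
=\frac{(-1)^k}{N(\vec v)}\sum_{\vec q}Q(\vec u,\vec q)\,Q(\vec q,\vec v).
\]
The last sum is $Q(\vec u,\vec v)$, because the weights at negative and at nonnegative times are independent. Apply this with $\vec u$ ordered and with endpoints $(v_{\pi^{-1}(a)})_a$, where $\vec v$ is ordered. The result is \eqref{eq:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
In part (1), one of the two products in \eqref{eq:main} is invariant under $\cB_k$. By (T1) and Lemma \ref{lem:adjoint}, the operator can be dropped from each of the $2^k$ terms. Part (2) is \eqref{eq:sym}.
\end{proof}

\section{Orthogonality}\label{sec:orth}

We prove Proposition \ref{prop:orth} by induction on $k$, the case $k=0$ being trivial. The induction step integrates out the walkers farthest from the wall. At time $0$,
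\begin{equation}\label{eq:time0}
h_n(z)=\prod_{l=0}^{n-1}\frac{z-\mu_l}{z+\mu_{-l-1}},\qquad g_n(z)=\frac1{z^2-\mu_0^2}\prod_{l=0}^{n-1}\frac{z-\mu_{-l}}{z+\mu_{l+1}},
\end{equation}
and hence
\begin{equation}\label{eq:telescope}
h_n(z)\,g_n(-z)=\frac1{(z-\mu_n)(z+\mu_{-n})}.
\end{equation}

\subsection{Strings of residues}

\begin{lemma}\label{lem:string}
Let $\lambda>c$. Let $f$ be a rational function which is holomorphic and $O(\prod_a(1+|z_a|)^{-1})$ on $\{\Re z\ge c\}^m$. Then
\[
\int_{\cC^m}\dd{z}{m}\prod_{a<b}\frac{z_a-z_b}{z_a-z_b-1}\prod_a\frac1{z_a-\lambda}\ f(\vec z)=(-1)^mf(\lambda+m-1,\dots,\lambda+1,\lambda).
\]
\end{lemma}

\begin{proof}
Close the contour of $z_m$ to the right. The only pole is $z_m=\lambda$, and it is encircled clockwise. Since $\frac{z_a-\lambda}{z_a-\lambda-1}\cdot\frac1{z_a-\lambda}=\frac1{z_a-\lambda-1}$, the residue is an integral of the same form with $m-1$ and $\lambda+1$.
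\end{proof}

Let $M$ be the largest entry of $\vec n$ and $\vec n'$ together. Suppose first that $M=0$; this case is the computation of the initial condition in \cite[Section 2.2]{BR}. Here $H_{\vec n}=1$ and $T_\sigma G_{\vec n'}=\prod_a(z_a^2-\mu_0^2)^{-1}$. Lemma \ref{lem:string} with $\lambda=\mu_0$ gives
\[
(-1)^k\prod_{r=0}^{k-1}\bigg[\frac{\lambda+r}{(\lambda+r+\eta)(2\lambda+r)}\prod_{r'=0}^{r-1}\frac{2\lambda+r+r'}{2\lambda+r+r'+1}\bigg]=\frac{(-1)^k}{2^k(\mu_0+\eta)_k},
\]
as required.

From now on $M\ge1$. Let $m$ and $m'$ be the multiplicities of $M$ in $\vec n$ and $\vec n'$. By Lemma \ref{lem:adjoint} and \eqref{eq:dual},
\[
\langle H_{\vec n},T_\sigma G_{\vec n'}\rangle=\langle\check H_{\vec n'},T_{\sigma^{-1}}\check G_{\vec n}\rangle .
\]
The vanishing for $m<m'$ thus follows from the vanishing for $m>m'$ in the reversed model. We may assume $m\ge m'$, so that $m\ge1$.

Put $\ell=k-m$, $\lambda=\mu_M$ and $D(z)=\prod_{l=0}^M(z^2-\mu_l^2)$. By \eqref{eq:time0}, for $n\le M$ the function $p_n=Dg_n$ is a polynomial of degree $2M$. It is divisible by $z-\lambda$, and by $z^2-\lambda^2$ if $n<M$. Hence $p(\vec z)=\prod_ap_{n'_a}(z_a)$ is divisible by
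\begin{equation}\label{eq:divisor}
\prod_{a\le k}(z_a-\lambda)\prod_{a\le k-m'}(z_a+\lambda).
\end{equation}
The function $\psi(z)=(z-\lambda)h_M(z)/D(z)$ has no pole in $\Re z\ge c$, and is $O(|z|^{-2M-1})$ at infinity. Let $\widetilde\omega$ be $\omega_k$ without the factors $\frac{z_a-z_b}{z_a-z_b-1}$ for $\ell<a<b$. For fixed $z_1,\dots,z_\ell\in\cC$, it is bounded and holomorphic when the other variables have real part at least $c$. Applying Lemma \ref{lem:string} to the last $m$ variables gives
\begin{equation}\label{eq:reduced}
\langle H_{\vec n},T_\sigma G_{\vec n'}\rangle=(-1)^m\prod_{r=0}^{m-1}\psi(\lambda+r)\int_{\cC^\ell}\dd{z}{\ell}\prod_{a\le\ell}\frac{h_{n_a}(z_a)}{D(z_a)}\ \widetilde\omega(\xi)\,(T_\sigma p)(\xi),
\end{equation}
where $\xi=(z_1,\dots,z_\ell,\lambda+m-1,\dots,\lambda+1,\lambda)$. Discarding a null set, we assume that the $2k$ numbers $\pm\xi_a$ are distinct. Then no root vanishes on the orbit of $\xi$.

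\subsection{The surviving term}
Let $d\in\cB_k$ fix $1,\dots,\ell$ and send $\ell+1+r$ to $-(k-r)$ for $0\le r<m$.

\begin{lemma}\label{lem:vanish}
Let $f$ be a polynomial divisible by \eqref{eq:divisor}, and let $\sigma,\tau\in\cB_k$. If $c_{\sigma,\tau}(\xi)\,(\tau f)(\xi)\ne0$, then $m=m'$ and $\tau\in d\,\cB_\ell$.
\end{lemma}

\begin{proof}
For $\xi'$ in the orbit of $\xi$, put $\xi'_{-a}=-\xi'_a$. Let $\iota_r\in\{\pm1,\dots,\pm k\}$ be the index with $\xi'_{\iota_r}=\lambda+r$. Call $\xi'$ \emph{good} if $\iota_0>\iota_1>\dots>\iota_{m-1}$. The point $\xi$ itself is good.

The reflection $\fs_0$ preserves goodness, because $1$ and $-1$ cannot both occur among the $\iota_r$. For $a\ge1$, the reflection $\fs_a$ destroys it only if some pair $(\iota_r,\iota_{r+1})$ equals $(a+1,a)$ or $(-a,-a-1)$. In both cases $\xi'_a-\xi'_{a+1}=1$, so the coefficient of $\fs_a$ in \eqref{eq:T} vanishes at $\xi'$. Therefore the value of $T_aF$ at a good point involves only values of $F$ at good points. It follows that $c_{\sigma,\tau}(\xi)=0$ unless $\xi'=(\xi_{\tau(1)},\dots,\xi_{\tau(k)})$ is good.

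If $(\tau f)(\xi)=f(\xi')\ne0$, then \eqref{eq:divisor} forces $\iota_0\le-(k-m'+1)$. For a good point this gives $-k\le\iota_{m-1}\le-(k-m'+m)$. Hence $m=m'$ and $\iota_r=-(\ell+1+r)$ for all $r$. This says that $\tau\in d\,\cB_\ell$.
\end{proof}

If $m>m'$, the lemma shows that \eqref{eq:reduced} vanishes. Let $m=m'$, and let $\mathcal P=\cB_\ell\times S_m$ be the parabolic subgroup generated by the $\fs_a$ with $a\ne\ell$. The involution $d$ preserves the set of positive roots of $\mathcal P$ and makes all other positive roots negative. In particular, it is the unique shortest element of the coset $d\mathcal P=-\mathcal P$.

Multiplication by the longest element $-1$ reverses the Bruhat order, and $\mathcal P$ is closed downwards in this order. So $\tau\le\sigma$ and $\tau\in-\mathcal P$ imply $\sigma\in-\mathcal P$. By Lemma \ref{lem:vanish} and (T3), \eqref{eq:reduced} vanishes unless $-\sigma\in\mathcal P$.

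In the remaining case write $\sigma=d\sigma'\sigma''$ with $\sigma'\in\cB_\ell$ and $\sigma''\in S_m$. By (T1) we have $T_{\sigma''}p=p$, and $f=T_{\sigma'}p$ is still divisible by \eqref{eq:divisor}. The only element of $d\,\cB_\ell$ below $d$ is $d$ itself, so Lemma \ref{lem:vanish} yields
\[
(T_\sigma p)(\xi)=(T_df)(\xi)=c_{d,d}(\xi)\ T_{\sigma'}\Big[\prod_{a\le\ell}p_{n'_a}(z_a)\Big]\prod_{r=0}^{m-1}p_M(-\lambda-r).
\]
By (T3), $\widetilde\omega\,c_{d,d}=\omega_\ell$. By \eqref{eq:telescope}, $\psi(z)\,p_M(-z)=1/(z+\mu_{-M})$. Thus \eqref{eq:reduced} becomes
\[
\langle H_{\vec n},T_\sigma G_{\vec n'}\rangle=\frac{(-1)^m}{(\mu_M+\mu_{-M})_m}\,\big\langle H_{(n_1,\dots,n_\ell)},\,T_{\sigma'}G_{(n'_1,\dots,n'_\ell)}\big\rangle .
\]
Here $\mu_M+\mu_{-M}=\nu_{(0,2M+1)}$. Moreover, $-\sigma$ fixes $\vec n$ if and only if $-\sigma\in\mathcal P$ and $-\sigma'$ fixes $(n_1,\dots,n_\ell)$. The induction hypothesis now completes the proof of Proposition \ref{prop:orth}. \qed

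\section{Hankel transform and asymptotics}\label{sec:hankel}

\subsection{Proof of Proposition \ref{prop:hankel}}
Take $u_a=u$ and $v_a=v$ in Corollary \ref{cor:explicit}(2). Performing the sum over $S_k$ in \eqref{eq:mac} by \eqref{eq:symA}, we find that $\E\,\sP(u,v)^k$ equals
\[
(-1)^k(\nu_v)_k\int_{\cC^k}\dd{z}{k}\ \omega_k(\vec z)\sum_{\epsilon\in\{\pm1\}^k}\prod_{a<b}\frac{\epsilon_az_a+\epsilon_bz_b-1}{\epsilon_az_a+\epsilon_bz_b}\prod_a\frac{\epsilon_az_a-\eta}{\epsilon_az_a}\,h_u(z_a)g_v(\epsilon_az_a).
\]
Apart from the factor $\prod_{a<b}\frac{z_a-z_b}{z_a-z_b-1}$, the integrand is symmetric. We replace this factor by its average over $S_k$, which by \eqref{eq:symA} is
\[
\Delta(\vec z)=\prod_{a<b}\frac{(z_a-z_b)^2}{(z_a-z_b)^2-1}=(-1)^k\det\Big[\frac1{z_a-z_b-1}\Big]_{a,b=1}^k .
\]
The second equality is the Cauchy determinant. Rename the variables with $\epsilon_a=-1$ as $z_1,\dots,z_m$ and the others as $w_1,\dots,w_n$. After cancellation,
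\begin{multline}\label{eq:onepoint}
\E\,\sP(u,v)^k=(-1)^k(\nu_v)_k\sum_{m+n=k}\binom km\int_{\cC^m}\dd{z}{m}\int_{\cC^n}\dd{w}{n}\ \prod_af_-(z_a)\prod_bf_+(w_b)\\
\times\Delta(\vec z)\,\Delta(\vec w)\prod_{a<b}\frac{w_a+w_b-1}{w_a+w_b+1}\prod_{a,b}\frac{(z_a-w_b)(z_a+w_b)}{(z_a-w_b-1)(z_a+w_b+1)}.
\end{multline}
Since $c\ge0$, each factor on the second line has modulus at most $1$. The functions $f_\pm$ are integrable on $\cC$. We may therefore multiply by $\zeta^k/(k!\,(\nu_v)_k)$ and sum over $m$ and $n$ in any order. The sum over $m$ is the series of $\det(I+\zeta K_{\vec w})$. \qed

\subsection{Proof of Theorem \ref{thm:llt}}
Let $u=(t-L,x)$ and $v=(t,y)$ with $L\ge3$. Write $P=\sP(u,v)$, $\bar p=\E P$ and $\nu=\nu_v$. All estimates below are uniform in $u$ and $v$.

\medskip\noindent\textbf{Step 1: moments.}
Shift time so that $t-L\le0\le t$, and take $c=0$. For real $\xi$,
\[
|f_\pm(\I\xi)|\le\varphi(\xi):=\frac1{\xi^2+\mu^2}\Big(\frac{\xi^2}{\xi^2+\mu^2}\Big)^{L/2-1}.
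\]
The substitution $\xi=\mu\cot\theta$ shows that $\sup\varphi=O(L^{-1})$ and $\int\varphi=O(L^{-1/2})$. So \eqref{eq:onepoint} gives, for each $k$,
\begin{equation}\label{eq:bound}
\E P^k=O(L^{-k/2}).
\end{equation}
For $k=2$, let $\I\xi_1,\I\xi_2$ be the integration variables. The second line of \eqref{eq:onepoint} is $1+O(L^{-1/4})$ when both $|\xi_1-\xi_2|$ and $|\xi_1+\xi_2|$ exceed $L^{1/4}$. The integral of $\varphi(\xi_1)\varphi(\xi_2)$ over the remaining region is $O(L^{-5/4})$. Comparing with the case $k=1$, we get
\begin{equation}\label{eq:second}
\E P^2=\frac{\nu+1}{\nu}\,\bar p^{\,2}+O(L^{-5/4}).
\end{equation}
For $k=1$ and $x,y\ge1$, the same substitution gives
\[
\bar p=\frac{\nu}{2\pi\mu}\int_{-\pi/2}^{\pi/2}\cos^L\theta\,\Big(e^{\I(x-y)\theta}+\frac{\mu\cos\theta+\I\eta\sin\theta}{\mu\cos\theta-\I\eta\sin\theta}\,e^{\I(x+y-2)\theta}\Big)d\theta .
\]
If $x$ or $y$ is $0$, then in the integral it is replaced by $1$, and $L$ is lowered by one for each replacement. Rescale $\theta$ by $\sqrt L$ and use $\cos\theta\le e^{-\theta^2/2}$. Dominated convergence gives, uniformly in $x$ and $y$,
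\begin{equation}\label{eq:gauss}
\sqrt L\,\bar p=\frac\nu\mu\Big(\phi\Big(\frac{x-y}{\sqrt L}\Big)+\phi\Big(\frac{x+y}{\sqrt L}\Big)\Big)+o(1).
\end{equation}

\medskip\noindent\textbf{Step 2: the limiting field.}
With sums over the points $u'$ at time $t-L$, let
\[
M_L(v)=\sum_{u'}\nu_{u'}\sP(u',v),\qquad\widetilde M_L(v)=\sum_{u'}\gamma_{u'}\sP(u',v).
\]
Here the $\gamma_{u'}\sim\mathrm{Gamma}(\nu_{u'})$ are independent of each other and of the environment. The edge weights entering any point $u'$ sum to $\nu_{u'}$, so $M_L(v)$ is a martingale in $L$ with mean $\nu$.

Splitting a $\mathrm{Gamma}(\theta_++\theta_-)$ variable in independent $\Beta(\theta_+,\theta_-)$ proportions gives independent $\mathrm{Gamma}(\theta_+)$ and $\mathrm{Gamma}(\theta_-)$ variables. Apply this at each time step, and add the masses entering each point. It follows that the $\widetilde M_L(v)$, for $v$ at time $t$, are independent $\mathrm{Gamma}(\nu_v)$ variables.

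The sums have at most $L+1$ nonzero terms, and $\sum_{u'}\E\,\sP(u',v)=O(1)$. By \eqref{eq:bound} and two uses of the Cauchy--Schwarz inequality,
\[
\E(\widetilde M_L-M_L)^2=\sum_{u'}\nu_{u'}\,\E\,\sP(u',v)^2\le\sum_{u'}\nu_{u'}\big(\E\,\sP(u',v)\ \E\,\sP(u',v)^3\big)^{1/2}=O(L^{-1/4}).
\]
Hence the almost sure limits $M_\infty(v)$ are also independent $\mathrm{Gamma}(\nu_v)$ variables. Since $M_L$ is the conditional mean of $\widetilde M_L$ given the environment, we have $\E M_L^2=\nu(\nu+1)-\E(\widetilde M_L-M_L)^2$. The martingale is thus bounded in $L^2$, and
\begin{equation}\label{eq:mart}
\E(M_\infty-M_L)^2=\nu(\nu+1)-\E M_L^2=O(L^{-1/4}).
\end{equation}
The difference $M_L(v)-2\mu\sum_{u'}\sP(u',v)$ is a bounded multiple of the single term $\sP(u',v)$ in which $u'$ has space coordinate $0$ or $1$. By \eqref{eq:bound} its third moment is summable in $L$, so it tends to $0$ almost surely. This proves part (1), with $2\mu\,\mathsf Z_t(y)=M_\infty(v)$.

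\medskip\noindent\textbf{Step 3: the local limit.}
Apply Lemma \ref{lem:reversal} to the pairs $(u,u')$ and $(v,v)$, and sum over $u'$. Since $N(u,u')=\nu_u\nu_{u'}+\nu_u\mathbf 1_{u=u'}$, we obtain
\[
\nu_u\big(\E[PM_L]+\E P^2\big)=\nu(\nu+1)\,\check Q(v,u)=(\nu+1)\,\nu_u\,\bar p .
\]
The last equality is the same lemma for one walker. Using $\E M_L^2\le\nu(\nu+1)$, and then \eqref{eq:bound} and \eqref{eq:second},
\[
\E\Big(P-\frac{\bar p}{\nu}M_L\Big)^2\le\E P^2-\frac{\nu+1}{\nu}\,\bar p^{\,2}+\frac{2\bar p}{\nu}\,\E P^2=O(L^{-5/4}).
\]
Together with \eqref{eq:gauss} and \eqref{eq:mart}, this proves part (2) for $p=2$. All moments of $\sqrt L\,P$ and of $\mathsf Z_t(y)$ are uniformly bounded, so the other values of $p$ follow from H\"older's inequality. \qed

\appendix
\section{Failure of the Bethe ansatz for asymmetric weights}\label{sec:nogo}

We prove Proposition \ref{prop:nogo}. Let $\chi(z)=(z-\theta_-)/(z+\theta_+)$, so that $e_z(0,2n+1)=\chi(z)^n$ and $\chi(z)\chi(z^*)=\theta_-^2/\theta_+^2$. Outside an algebraic curve, the four values of $\chi(\xi_2)$ are distinct and nonzero. So are the four values of $\chi(\xi_1)\chi(\xi_2)$.

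Suppose that $\Psi$ is harmonic. Use this at time $0$ at the positions $(2n+1,2n+1)$ and $(1,2n+1)$, for all $n\ge1$. With the probabilities $\mathsf b_2(r;\theta_+,\theta_-)$ in the first case, the two conditions simplify to
\[
\sum_\xi A_{\xi_1,\xi_2}\,\frac{\xi_2-\xi_1+1}{\xi_1\xi_2}\,\big(\chi(\xi_1)\chi(\xi_2)\big)^n=0,\qquad\sum_\xi A_{\xi_1,\xi_2}\,\beta(\xi_1)\,\chi(\xi_2)^n=0.
\]
Here $\beta(z)=\E[W_{0,1}]\,e_z(1,2)+\E[1-W_{0,1}]\,e_z(2,1)-1$. This rational function is nonzero, since it has a double pole at $0$. Distinct geometric sequences are linearly independent. Hence, outside an algebraic curve,
\[
A_{\xi_2,\xi_1}=S(\xi_1-\xi_2)\,A_{\xi_1,\xi_2},\qquad A_{\xi_1^*,\xi_2}=-\frac{\beta(\xi_1)}{\beta(\xi_1^*)}\,A_{\xi_1,\xi_2},\qquad\text{where } S(y)=\frac{y-1}{y+1}.
\]
Applying these two relations alternately, we visit all eight pairs and return to $(z_1,z_2)$. The factors involving $\beta$ cancel. So all the coefficients vanish unless
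\begin{equation}\label{eq:cycle}
S(z_1-z_2)\,S(z_2^*-z_1)\,S(z_1^*-z_2^*)\,S(z_2-z_1^*)=1.
\end{equation}
On the line $z_1=z_2+1$ the first factor is zero. Since $\theta_+\ne\theta_-$, the value $z^*$ has a finite limit as $z\to\infty$. Along this line the other three factors therefore tend to $1$, $-1$ and $1$, so none of them has a pole along the whole line. Thus \eqref{eq:cycle} is not an identity, and it holds only on an algebraic curve. \qed

\end{document}
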